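# The Time Complexity of Tolerant Testers for Pattern Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *tolerant tester* for pattern matching has random access to a pattern of length $m$ and a text of length $n$. It must distinguish an occurrence with at most $k'=(1-\varepsilon)k$ mismatches from the absence of occurrences with at most $k$ mismatches. For $n\ge 2m$, the query complexity is $Q=\sqrt{nm/k}+n/k$, up to $\mathrm{poly}(\varepsilon^{-1}\log n)$ factors. Jin and Kociumaka matched this bound in running time when $k/k'$ is at least logarithmic. They asked for faster algorithms and for conditional lower bounds when the gap is small.

We determine the time complexity of testers with polynomial dependence on $1/\varepsilon$. For $n\ge2m$ and polynomially related parameters, it is
$$\sqrt{nm/k}\;+\;n/k\;+\;nk/m$$
up to subpolynomial factors, where the last term is conditional.

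Our tester is non-adaptive and takes $\mathrm{poly}(\varepsilon^{-1}\log n)\cdot\big(Q+Q^{1-k'/k}(nk/m)^{k'/k}\big)$ time. For $n=2m$ and $k\le n^{2/3}$, this is unconditionally near-optimal for every constant gap above one. We prove that the term $nk/m$ cannot be improved polynomially, even for adaptive testers on binary strings, unless CNF-SAT of unrestricted width, Max-3-SAT, and hyperclique detection all have faster algorithms. For $k=\Theta(n)$, about $\sqrt n$ queries thus suffice, whereas $n^{1-o(1)}$ time is needed.

We also give a reduction in the opposite direction. Beating linear time in this last regime is equivalent to beating exhaustive search for maximizing a sum of cosines, and it would follow from faster satisfiability algorithms for depth-two threshold circuits.

## 1 Introduction

In approximate pattern matching, we look for a place where a pattern $P\in\Sigma^m$ nearly agrees with a text $T\in\Sigma^n$. For a *shift* $i\in[0..n-m]$, let
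$$H(i)=\mathsf{HD}\big(P,\,T[i..i+m)\big)$$
be the number of mismatches. All these values can be approximated in near-linear time [Kar93], and the dependence on the accuracy is still being improved [FKN26]. If we only ask whether some value is small, we can hope for *sublinear* time.

> **Problem 1.1 (Tolerant Property Testing for Pattern Matching).**
>
> **Input:** Random access to $P\in\Sigma^m$ and $T\in\Sigma^n$, and integers $0\le k'<k<m\le n$.
>
> **Output:** Yes if $\min_iH(i)\le k'$, No if $\min_iH(i)>k$, and either answer otherwise.

Throughout the paper, we write
$$\varepsilon=1-\frac{k'}{k},\qquad Q=\sqrt{\frac{nm}{k}}+\frac nk,\qquad W=\frac{nk}{m}.$$
The notation $\tilde O(\cdot)$ hides factors polynomial in $\log n$, and $\tilde O_\varepsilon(\cdot)$ hides factors polynomial in $\varepsilon^{-1}\log n$.

The query complexity of Problem 1.1 is understood for $n\ge 2m$. Random sampling uses $\tilde O_\varepsilon(Q)$ queries, although it examines every shift and so takes $\Omega(n)$ time. Jin and Kociumaka [JK25, Theorem 1.6] proved that $\Omega(Q)$ queries are necessary even for $k'=0$, provided that $k>4\ln(5n)$.

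Much less is known about time. Andoni, Hassanieh, Indyk, and Katabi [AHIK13] gave sublinear-time algorithms for random strings. For worst-case inputs, the known bounds are due to Chan, Golan, Kociumaka, Kopelowitz, and Porat [CGKKP20] and to Jin and Kociumaka [JK25].

**Theorem 1.2 ([CGKKP20, JK25]).** *Problem 1.1 can be solved in time $\tilde O(Q)\cdot n^{O(k'/k)}$. For a small constant $\varepsilon>0$, it can also be solved in time $\tilde O\big(n/k^{\Omega(\varepsilon^{1/3}/\log^{2/3}(1/\varepsilon))}\big)$.*

The first bound has a polynomial overhead for every constant gap $k/k'$, and the underlying technique does not apply to gaps below two. The second bound approaches $n$ as $\varepsilon\to0$, whatever the value of $k$. Jin and Kociumaka leave small gaps as an open question.

> *Can a tester with an arbitrarily small constant gap run in time close to its query complexity?*

Our first result shows that it can whenever $W\le Q$, and gives a trade-off otherwise.

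**Theorem 1.3.** *Problem 1.1 can be solved with high probability by a non-adaptive algorithm that makes $\tilde O_\varepsilon(Q)$ queries and runs in time*
$$\tilde O_\varepsilon\big(Q+Q^{1-\rho}\,W^{\rho}\big)\subseteq\tilde O_\varepsilon(Q+W),\qquad\text{where }\rho=k'/k .$$
*For a small constant $\varepsilon$, one can also take $\rho=1-\Omega(\varepsilon^{1/3}/\log(1/\varepsilon))$.*

The condition $W\le Q$ holds for all $k\le\max(\sqrt m,\ m/n^{1/3})$. In this range, a constant gap costs only polylogarithmic factors over exact testing. For larger $k$, the bound $Q+W$ *increases* with $k$, although fewer and fewer queries are needed.

> *Is the additional term $W=nk/m$ necessary?*

Query lower bounds cannot answer this, and Jin and Kociumaka suggest looking for conditional ones. We use the following assumption about randomized algorithms.

**Hypothesis 1.4.** *At least one of the following statements holds.*

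1. *For no $\delta>0$ can satisfiability of $N$-variable CNF formulas $F$ of unrestricted width be decided in time $2^{(1-\delta)N}\mathrm{poly}(|F|)$.*
2. *For no $\delta>0$ can Max-3-SAT on $N$ variables be solved in time $O(2^{(1-\delta)N})$.*
3. *For no $\delta>0$ and $r\ge4$ can $r$-cliques in $V$-vertex 3-uniform hypergraphs be detected in time $O(V^{r-\delta})$.*

The third statement is the hyperclique hypothesis [LVW18]. The first is the unrestricted-width form of the Strong Exponential Time Hypothesis. The subexponential 3-SAT algorithms reported in 2026 falsify the fixed-width form, which we do not assume. They are not known to falsify the unrestricted form; see [KPSXZ26].

**Theorem 1.5.** *Assume Hypothesis 1.4, and fix rationals $0<\kappa\le\mu\le1$ and $\delta>0$. No algorithm, adaptive or not, solves Problem 1.1 with probability $2/3$ in time $\mathrm{poly}(1/\varepsilon)\cdot W^{1-\delta}$ on binary instances with $n\ge2m$, $m=\Theta(n^\mu)$, and $k=\Theta(n^\kappa)$.*

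Together with the query lower bound, this shows that $Q+W$ is the optimal time for testers with polynomial dependence on $1/\varepsilon$, up to subpolynomial factors. For $k=\Theta(n)$, it separates time from queries quadratically. A conditional separation for a different natural tolerant testing problem, concerning halfspaces, appears in [FPR25]. The table below summarizes the case $n=2m$, omitting subpolynomial factors.

| Gap $k/k'$ | Previous time | Our time | Lower bound |
|---|---|---|---|
| large constant $c$ | $n^{1+O(1/c)}/\sqrt k$ [JK25] | $\frac n{\sqrt k}+\big(\frac n{\sqrt k}\big)^{1-1/c}k^{1/c}$ | $\frac n{\sqrt k}$ |
| about $2$ | $n^{4/5}+n/k^{1/4}$ [CGKKP20] | $\frac n{\sqrt k}+n^{1/2}k^{1/4}$ | $\frac n{\sqrt k}$ |
| $1+\varepsilon$, up to $\mathrm{poly}(1/\varepsilon)$ factors | $n/k^{\varepsilon^{1/3+o(1)}}$ [CGKKP20] | $\frac n{\sqrt k}+k$ | $\frac n{\sqrt k}+k$ (conditional) |

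> *Does the lower bound really require an assumption about exponential-time problems?*

It does. When $k=\Theta(n)$, tolerant testing is equivalent to the following problem, whose input is exponentially smaller than its search space.

> **Problem 1.6 (Cosine Sum Maximization).**
>
> **Input:** An integer $N$ and $R$ pairs $(\alpha_j,\theta_j)\in[0,1)^2$, given with $O(N+\log R)$ bits each.
>
> **Output:** The value $\max_{x\in[0..2^N)}\sum_j\cos 2\pi(\alpha_jx+\theta_j)$, up to additive error $1$.

**Theorem 1.7.** *The following statements about randomized algorithms are equivalent.*

- **(a)** *For some $\delta>0$, the value $\min_iH(i)$ for binary strings can be approximated within $\pm\gamma n$ in time $\mathrm{poly}(1/\gamma)\cdot n^{1-\delta}$.*
- **(b)** *For some $\delta>0$, Problem 1.6 can be solved in time $\mathrm{poly}(R)\cdot2^{(1-\delta)N}$.*

*Both are false under Hypothesis 1.4. Both are true if, for some $\delta>0$, satisfiability of $N$-input depth-two threshold circuits, with size and integer weights bounded by $S$, can be decided in time $2^{(1-\delta)N}\mathrm{poly}(S)$.*

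**An extension to wildcards.** If the pattern may contain wildcards, which match every symbol, sampling still gives a tester with $\tilde O(Q)$ queries. Our construction shows that the running time of [JK25] does not carry over, even without tolerance.

**Corollary 1.8.** *Assume the first or the third statement of Hypothesis 1.4. For patterns with wildcards, Problem 1.1 with $k'=0$ and $n=2m$ cannot be solved in time $\mathrm{poly}(m/k)\cdot n^{1-\delta}$ for any $\delta>0$.*

**Open Questions.** Our hard instances have subconstant $\varepsilon$; for example, $\varepsilon=\Omega(1/\log^3n)$ when we start from Max-3-SAT. For a *fixed* gap and $W\gg Q$, the optimal exponent remains open. In particular, we do not exclude time $f(\varepsilon)\cdot\tilde O(Q+W^{1-\delta})$ for a rapidly growing $f$. We also make no optimality claim for $n=m+o(m)$, although Theorem 1.3 holds there.

**Paper Organization.** Section 2 outlines the proofs, and Section 3 collects known tools. Section 4 proves the embedding lemma behind our algorithm. Sections 5, 6, and 7 prove Theorems 1.3, 1.5, and 1.7, respectively.

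## 2 Technical Overview

### 2.1 Removing the Factor of Two

Chan et al. [CGKKP20] sample whole residue classes modulo a random prime, so that many shifts share one sample. This measures the number of residue classes containing a mismatch. For a single shift, that number is usually close to $H(i)$.

To handle all shifts at once, Jin and Kociumaka find a set $M$ of $\tilde O(k)$ positions such that $M\cup(M-i)$ captures enough mismatches of every shift $i$. A random prime keeps most of $M$ in distinct classes. However, it may merge $M$ with $M-i$, and this costs a factor of two.

We use a composite modulus $zp$, where the prime $z$ is drawn once and the prime $p$ is redrawn for every sample. From $z$ we only need a bound on the number of congruent pairs in $M\cup(M-i)$. That number is at most four times the corresponding number for $M$, for every $i$. The constant is harmless, because a slightly larger $p$ separates almost all of these pairs.

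As $z$ is fixed, every shift has a fixed decomposition $i=g-u$ with $z\mid g$ and $0\le u<z$. We obtain one short binary vector for each $u$ and one for each $g$, and their distance estimates $H(g-u)$ accurately.

### 2.2 Reducing the Number of Pairs

There are about $Q$ vectors but about $n$ pairs. We hash the vectors into buckets that contain only about $W$ pairs in total, and then run near neighbor search in each bucket. Near neighbor search is also used in [AHIK13, CGKKP20]. The bucketing is what makes its overhead disappear for $W\le Q$.

The buckets come from a structure theorem of Charalampopoulos, Kociumaka, and Wellnitz [CKW20]. If $P$ is far from periodic, only about $W$ shifts are even roughly competitive, and a few coordinates of the vectors filter out the others.

Otherwise, $P$ and the relevant part of $T$ differ from a periodic background at about $k$ exceptional positions. If a good shift aligns few exceptions, it suffices to find a window containing few exceptions. If it aligns many, we hash by the first sampled exception, in the spirit of min-wise hashing [Bro97].

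### 2.3 Lower Bound

We let a shift $s$ encode a Boolean assignment in its digits. The difficulty is that no input symbol depends on $s$: the pattern is read at some position $u$, and the text at $v=u+s$. We treat $u$ and $v$ as additive shares of $s$. With one spare bit per digit to absorb carries, each digit of the assignment can be recovered from the corresponding digits of $u$ and $v$.

A constraint can thus be evaluated by a short one-way protocol. We turn the protocol into an inner product by listing its messages, as in [ARW17]. Every pair $(u,v)$ decodes to *some* assignment, so there is no need to check that $s$ is a valid encoding. The resulting strings are exponentially long, but each symbol is easy to compute.

### 2.4 Converse Reduction

We split the pattern into its large Fourier coefficients and a remainder. The first part contributes a function of the shift that is well approximated by a short sum of cosines. The remainder matters at only $n^{1-\Omega(1)}$ shifts, and we locate them with Valiant's grouping technique [Val15].

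## 3 Preliminaries

We write $[a..b)$ and $[a..b]$ for integer intervals, $[a]=[0..a)$, and $S-t=\{s-t:s\in S\}$. Logarithms are binary. The *window* of a shift $i$ is $[i..i+m)$, and its mismatch set is $M_i=\{j\in[m]:P[j]\ne T[i+j]\}$. A string $Z$ is *primitive* if it is not a power of a shorter string, and $Z^\infty$ denotes its infinite repetition. We use the word RAM and a polynomially bounded integer alphabet.

We need two structural results.

**Theorem 3.1 ([JK25, Theorem 4.1]).** *There is a constant $C_0\ge5$ with the following property. For $m\le n\le3m$ and every integer $K\ge1$, there is a set $M\subseteq[n]$ of size at most $C_0K\log^4n$ such that every shift $i$ satisfies*
$$|M_i\cap(M\cup(M-i))|\ge\min(K,H(i)).$$

**Theorem 3.2 ([CKW20]).** *For every integer $K\ge1$, either at most $576Kn/m$ shifts satisfy $H(i)\le K$, or there is a primitive string $Z$ with $|Z|\le m/(128K)$ and $\mathsf{HD}(P,Z^\infty[0..m))<2K$.*

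Both were stated for $K\le m$, and the case $K>m$ follows immediately.

In *offline $(r,cr)$-near neighbor search*, we are given at most $N$ data points and at most $N$ query points in $\{0,1\}^R$. For each query with a data point within distance $r$, we must return a data point within distance $cr$, with probability at least $0.9$.

**Theorem 3.3 ([IM98, ACW16]).** *This problem can be solved in time $N^{1+\rho}\,\mathrm{poly}(R\log 2N)$ with $\rho=1/c$. For $c=1+\gamma$ with a small constant $\gamma>0$, one can take $\rho=1-\Omega(\gamma^{1/3}/\log(1/\gamma))$.*

The next fact follows by counting prime divisors.

**Fact 3.4.** *For an integer $a\ge2$, a uniformly random prime from $[a..2a)$ divides a fixed nonzero integer of absolute value at most $n$ with probability $O(a^{-1}\log n)$.*

As in [CGKKP20], a *bit fingerprint* is a random parity of a Karp–Rabin fingerprint with a large polynomial modulus. Equal strings receive equal bits. Distinct strings of the same length, at most $n$, receive different bits with probability in $[\frac12-n^{-9},\frac12]$. After near-linear preprocessing of a string, the bit fingerprint of any fragment can be computed in $\tilde O(1)$ time.

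## 4 Embedding Lemma

In this section and the next, we set
$$\lambda=\lceil100\,\varepsilon^{-1}\log n\rceil,\qquad K=\lambda k,\qquad\eta=k/\lambda .$$
Thus $k-k'\ge100\eta$ and $K/\eta=\lambda^2$. We assume $k\ge\lambda^2$. Otherwise $n=\tilde O_\varepsilon(Q)$, and Theorem 1.3 follows by approximating all distances within a factor $1\pm\varepsilon/3$ in $\tilde O_\varepsilon(n)$ time [Kar93].

Let $\hat z=\lfloor\frac14\min(\sqrt W,\eta)\rfloor\ge25$, and let $z$ be a uniformly random prime in $[\hat z..2\hat z)$. Then
$$z\le\eta/2\le m/200\qquad\text{and}\qquad zm/k+n/z=\tilde O_\varepsilon(Q).\tag{1}$$
The elements of $[z]$ are called *offsets*. The multiples of $z$ from $0$ to $z\lceil(n-m)/z\rceil$ are called *anchors*. Every shift is uniquely of the form $i=g-u$ for an anchor $g$ and an offset $u$.

**Lemma 4.1 (Embedding).** *Let $R=\Theta(\lambda^4\log n)$ be sufficiently large. In $\tilde O_\varepsilon(Q)$ time, one can non-adaptively compute vectors $\phi_u,\psi_g\in\{0,1\}^R$, for all offsets $u$ and anchors $g$, with the following property. For a shift $i=g-u$, put $d(i)=\frac{2K}{R}\mathsf{HD}(\phi_u,\psi_g)$, and call $i$ accurate if*
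$$\min(H(i),k)-3\eta\le d(i)\le H(i)+\eta\qquad\text{and}\qquad\big(H(i)>K\ \Rightarrow\ d(i)\ge K/2\big).\tag{2}$$
*Then, for every fixed shift $i^*$, with probability at least $0.98$, all shifts $i$ with $|i-i^*|\le m$ are accurate.*

We first study the composite modulus. For a finite set $S\subseteq\mathbb Z$, let
$$\mathrm{Col}(S)=\sum_{r\in[z]}|S\cap(r+z\mathbb Z)|^2$$
be the number of ordered pairs of its elements that are congruent modulo $z$. For sufficiently large constants $C_1$ and $C_2$, set
$$\Gamma=\frac{C_1K^2\log^9n}{\hat z},\qquad\hat p=\left\lceil\frac{C_2\Gamma\log n}{\eta}\right\rceil .$$
We call $S$ *spread* if $\mathrm{Col}(S)\le\Gamma$. An element of $S$ is *isolated* for a given modulus if no other element of $S$ is congruent to it.

**Lemma 4.2.**

1. *Fix $S\subseteq[n]$ with $|S|\le C_0K\log^4n$. With probability at least $0.99$ over $z$, all subsets of $S\cup(S-t)$ are spread, simultaneously for all $t\in\mathbb Z$.*
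2. *Fix $z$ and a spread set $S\subseteq[n]$. For a uniformly random prime $p\in[\hat p..2\hat p)$, the expected number of elements of $S$ that are not isolated modulo $zp$ is at most $\eta/8$.*

*Proof.* By Fact 3.4 and $\hat z\le K$,
$$\mathbf E[\mathrm{Col}(S)]\le|S|+O(|S|^2\hat z^{-1}\log n)=O(K^2\hat z^{-1}\log^9n).$$
Markov's inequality gives $\mathrm{Col}(S)\le\Gamma/4$ with probability at least $0.99$. The function $\mathrm{Col}$ is monotone and invariant under translations. Since $(a+b)^2\le2a^2+2b^2$, we get $\mathrm{Col}(S\cup(S-t))\le4\,\mathrm{Col}(S)$ for every $t$. This proves the first claim.

Distinct $a,b\in S$ are congruent modulo $zp$ exactly when $z$ divides $a-b$ and $p$ divides $(a-b)/z$. At most $\Gamma$ pairs satisfy the first condition. By Fact 3.4, the expected number satisfying both is $O(\Gamma\hat p^{-1}\log n)\le\eta/8$. ∎

Let $m'=m-z+1$ and $\beta=1-e^{-1/K}$, so that $\frac1{2K}\le\beta\le\frac1K$. To draw a *mask*, choose a uniformly random prime $p\in[\hat p..2\hat p)$, sample a set $B\subseteq[zp]$ at rate $\beta$, and put
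$$J=\{j\in[m']:j\bmod zp\in B\}.$$
Note that $u+J\subseteq[m]$ for every offset $u$, and $g+J\subseteq[n]$ for every anchor $g$.

**Lemma 4.3.** *With high probability, in $\tilde O_\varepsilon(Q)$ time we can draw a mask, list the sets $u+J$ for all offsets, and construct $p=\tilde O_\varepsilon(k/z)$ sorted lists of text positions such that every set $g+J$ is a contiguous part of one list.*

*Proof.* We have $K\le zp=\tilde O_\varepsilon(k)$. Hence $|B|=\tilde O_\varepsilon(1)$ with high probability, and $B$ can be drawn in this time using geometric skips. The sets $u+J$ have total size at most $z|B|(\frac m{zp}+1)=\tilde O_\varepsilon(zm/k)$.

For $a\in[p]$, the $a$-th list consists of all $x\in[n]$ with $(x-az)\bmod zp\in B$. If $g\equiv az\pmod{zp}$, then $g+J$ is the part of this list inside $[g..g+m')$. The total size of the lists is at most $p|B|(\frac n{zp}+1)=\tilde O_\varepsilon(n/z)$. Now apply (1). ∎

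*Proof of Lemma 4.1.* For each of the $R$ coordinates, draw a fresh mask $J$ and a fresh bit fingerprint. The coordinate of $\phi_u$ is the bit fingerprint of the subsequence of $P$ at positions $u+J$. The coordinate of $\psi_g$ is that of the subsequence of $T$ at positions $g+J$. Lemma 4.3 gives the time bound.

Apply Theorem 3.1 to the fragment of $T$ covered by the windows of the shifts $i$ with $|i-i^*|\le m$. Then apply Lemma 4.2(1) to the resulting set $M$. With probability at least $0.99$ over $z$, each of these shifts has a spread subset $S_i\subseteq M_i$ of size at least $\min(K,H(i))$. Fix such a $z$ and such a shift $i=g-u$.

Let $D=(M_i-u)\cap[m']$. The two subsequences differ exactly when $J$ meets $D$. Given $p$, this has probability $1-e^{-|D\bmod zp|/K}$. Define $F(h)=K(1-e^{-h/K})$. For $h\ge0$, this function is increasing and 1-Lipschitz, and $h-\frac{h^2}{2K}\le F(h)\le h$. We have
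$$\mathbf E_p\big[F(|D\bmod zp|)\big]-2Kn^{-9}\ \le\ \mathbf E[d(i)]\ \le\ \mathbf E_p\big[F(|D\bmod zp|)\big]\ \le\ H(i).$$

Fewer than $z$ elements of $S_i$ lie outside $[u..u+m')$. Thus $|D\bmod zp|\ge|S_i|-z-X$, where $X$ counts the non-isolated elements of $S_i$. We know that $z\le\eta/2$ and $\mathbf E[X]\le\eta/8$. Also $2Kn^{-9}\le\eta/8$, because $K/\eta=\lambda^2\le n$. Therefore
$$\mathbf E[d(i)]\ge F(\min(K,H(i)))-\eta .$$

Given $z$, the value $d(i)$ is an average of $R$ independent variables in $[0,2K]$. By Hoeffding's inequality and a union bound, with probability at least $0.99$, every $d(i)$ is within $\eta$ of its expectation. Now (2) follows, since $F(h)\ge h-\eta/2$ for $h\le k$, and $F(K)-2\eta\ge K/2$. ∎

The same estimates let us verify any single shift quickly. A procedure of this kind already appears in [CGKKP20].

**Corollary 4.4 (Verifier).** *After non-adaptive preprocessing in $\tilde O_\varepsilon(Q)$ time, any shift can be tested in $\tilde O_\varepsilon(1)$ time. With high probability, all shifts with $H(i)\le k-5\eta$ are accepted, and all shifts with $H(i)>k$ are rejected.*

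*Proof.* Build $O(\log n)$ independent embeddings, each with its own $z$. With high probability, every shift is accurate in a majority of them. Accept $i$ if the median of its estimates is at most $k-4\eta$. ∎

## 5 Non-Adaptive Algorithm

In this section, we prove Theorem 1.3. The algorithm builds the verifier and runs $O(\log n)$ independent *rounds*, each of which produces $\tilde O_\varepsilon(Q)$ candidate shifts. It answers Yes if the verifier accepts a candidate. This is correct with high probability on No instances.

For the analysis, fix a shift $i^*$ with $H(i^*)\le k'$, and call a shift *useful* if $H(i)\le k-5\eta$. It suffices to show that a round produces a useful candidate with constant probability.

A round begins by drawing $z$ and building a fresh embedding. All shifts of the first and last anchors become candidates. The remaining anchors are divided into $O(n/m)$ *pieces* of $\lfloor m/(4z)\rfloor$ consecutive anchors, where the last piece may be shorter.

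For an anchor $g$ in a piece, $g-u$ is a valid shift for every offset $u$. The shifts of a piece form an interval of length at most $m/4$. The union of their windows is the *region* of the piece and has length at most $5m/4$. The intersection is its *core* and has length at least $3m/4$.

Write $i^*=g^*-u^*$. We may assume that $g^*$ lies in a piece, since otherwise $i^*$ is already a useful candidate. Let $I$ be the set of shifts of this piece. With probability at least $0.98$, all shifts in $I$ are accurate, and we assume this below.

### 5.1 Searching within Buckets

A *labeling* assigns keys to some offsets and to some anchors in the pieces. A pair $(u,g)$ *collides* if $u$ and $g$ both have keys and these keys are equal. A piece is *cheap* if its anchors take part in at most $C_3\lambda^2K$ collisions, for a sufficiently large constant $C_3$. The labeling is *successful* if $(u^*,g^*)$ collides and the piece of $g^*$ is cheap.

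**Lemma 5.1.** *Any labeling can be processed in $\tilde O_\varepsilon(Q+Q^{1-\rho}W^\rho)$ time to produce $\tilde O_\varepsilon(Q)$ candidates, where $\rho$ is as in Theorem 1.3. If the labeling is successful, then one of the candidates is useful with probability at least $0.9$.*

*Proof.* Count the offsets with each key, and use these counts to discard all pieces that are not cheap. Let $a_x$ and $b_x$ be the numbers of offsets and of remaining anchors with key $x$. Then
$$\sum_x(a_x+b_x)=\tilde O_\varepsilon(Q),\qquad\sum_xa_xb_x=O\big(\tfrac nm\lambda^2K\big)=\tilde O_\varepsilon(W).$$

For each key with $a_xb_x>0$, split the larger side into groups of the size of the smaller side. Apply Theorem 3.3 to each group together with the smaller side, using the vectors $\phi_u$ as data and the vectors $\psi_g$ as queries. In the scale of $d(\cdot)$, the two radii are $k'+\eta$ and $k-8\eta$. Each returned pair $(u,g)$ gives the candidate $g-u$.

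The ratio $c$ of the radii satisfies $c\ge1+\varepsilon/2$ and $1/c\le k'/k+O(1/\log n)$. The last term affects the running time only by a constant factor, so both stated values of $\rho$ are available. Up to $\tilde O_\varepsilon(1)$ factors, the total time is
$$\sum_x\max(a_x,b_x)\min(a_x,b_x)^\rho\le\sum_x(a_x+b_x)^{1-\rho}(a_xb_x)^\rho=\tilde O_\varepsilon(Q^{1-\rho}W^\rho)$$
by Hölder's inequality. Each key contributes $O(a_x+b_x)$ candidates.

If the labeling is successful, some call contains both $u^*$ and $g^*$. By (2), we have $d(i^*)\le k'+\eta$. With probability at least $0.9$, this call returns a shift $i=g^*-u\in I$ with $d(i)\le k-8\eta$. Using (2) again gives $H(i)\le k-5\eta$. ∎

Call $P$ *nearly periodic* if the second alternative of Theorem 3.2 holds for our $K$. The algorithm does not decide whether this is the case. It runs the procedures of both subsections below.

### 5.2 Patterns That Are Not Nearly Periodic

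Choose $\lambda$ independent uniformly random coordinates in $[R]$. Label every offset and every anchor by the restriction of its vector to these coordinates.

**Lemma 5.2.** *If $P$ is not nearly periodic, this labeling is successful with probability at least $1/4$.*

*Proof.* The pair representing a shift $i$ collides with probability $(1-\frac{d(i)}{2K})^\lambda$. For $i^*$, this is at least $(1-\frac1{2\lambda})^\lambda\ge\frac12$. For $i\in I$ with $H(i)>K$, it is at most $(3/4)^\lambda\le1/n$.

By Theorem 3.2, applied to the region, only $O(K)$ shifts in $I$ have $H(i)\le K$. The expected number of collisions in the piece is thus $O(K)$. By Markov's inequality, the piece is cheap with probability at least $3/4$. ∎

### 5.3 Nearly Periodic Patterns

The procedures in this subsection are skipped if $m<128K$, since $P$ cannot then be nearly periodic.

For the analysis, let $Z$ be the string from Theorem 3.2 and let $q=|Z|$. Define the *backgrounds* $\bar P[j]=Z[j\bmod q]$ and $\bar T[j]=Z[(j-i^*)\bmod q]$, and the sets of *exceptions*
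$$E_P=\{j\in[m]:P[j]\ne\bar P[j]\},\qquad E_T=\{j\in[n]:T[j]\ne\bar T[j]\}.$$
For a shift $i$, let $w(i)=|E_T\cap[i..i+m)|$ count the exceptions in its window, and let $a(i)=|E_P\cap(E_T-i)|$ count the aligned exceptions. We have $|E_P|<2K$ and $w(i^*)\le|E_P|+k'<3K$.

If $i\equiv i^*\pmod q$, the two backgrounds agree under the shift $i$. A position with exactly one exception is then a mismatch, and a position with none is a match. Hence
$$|E_P|+w(i)-2a(i)\le H(i)\le|E_P|+w(i).\tag{3}$$

**Guessing the backgrounds.** Let $b=2\lfloor m/(128K)\rfloor\ge2q$. Read a random length-$b$ fragment of $P$ and a random length-$b$ fragment of each core. Extend each fragment according to its shortest period. This gives a guess for $\bar P$ and, in each piece, a guess for $\bar T$.

The fragment of $P$ meets $E_P$ with probability at most $\frac{2Kb}{m/2}\le\frac1{16}$. In the piece of $g^*$, the core lies in the window of $i^*$, so its fragment meets $E_T$ with probability at most $\frac{3Kb}{m/2}\le\frac3{32}$.

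Suppose that neither event occurs. Both fragments then have shortest period $q$, by the Fine–Wilf periodicity lemma and the primitivity of $Z$. So both guesses are correct. Moreover, $i^*\bmod q$ is the unique residue that aligns the two backgrounds, and exact pattern matching finds it in $O(b)$ time.

The algorithm performs this computation in every piece, in $O(n/k)$ total time, choosing arbitrarily if no aligning residue exists. Each piece then works with its own guess. Wrong guesses do not affect any time bound below. We assume that the guesses are correct in the piece of $g^*$.

**Estimating window counts.** Read each text position independently with probability $\pi=\min(1,C_4\lambda^4K^{-1}\log n)$, for a large constant $C_4$. Let $\tilde w(i)$ be the number of sampled exceptions in the window of $i$, divided by $\pi$. By the Chernoff bound, with high probability all $i\in I$ satisfy $|\tilde w(i)-w(i)|\le\max(w(i),10K)/(10\lambda^2)$. In particular,
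$$|\tilde w(i)-w(i)|\le\eta\qquad\text{whenever }\min(w(i),\tilde w(i))\le4K.\tag{4}$$

Within a piece, $\tilde w$ is a step function with at most two steps per sampled position. All these functions are therefore built in $\tilde O_\varepsilon(n/k)$ time. In each piece, we scan the steps and output one candidate: a shift that minimizes $\tilde w$ among the shifts with the aligning residue, if there is one.

**Lemma 5.3.** *If $a(i^*)\le\eta$, the candidate from the piece of $g^*$ is useful.*

*Proof.* The candidate $i$ satisfies $\tilde w(i)\le\tilde w(i^*)\le w(i^*)+\eta\le4K$. By (4), we get $w(i)\le w(i^*)+2\eta$. Applying (3) to $i$ and to $i^*$ gives
$$H(i)\le|E_P|+w(i^*)+2\eta\le H(i^*)+2a(i^*)+2\eta\le k'+4\eta\le k-5\eta.\qquad∎$$

**Hashing by exceptions.** Call an anchor $g$ *admissible* if $\tilde w(g)\le4K$. Draw a fresh mask $J$. The key of an offset $u$ is the least $j\in J$ with $u+j\in E_P$. The key of an admissible anchor $g$ is the least $j\in J$ with $g+j\in E_T$. No key is assigned if there is no such $j$ or if the anchor is not admissible.

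To compute the keys of the anchors in a piece, scan the lists of Lemma 4.3 inside its region and mark the exceptions. Each anchor then needs one successor search. Every position lies in $O(1)$ regions, and there are $O(pn/m)=\tilde O_\varepsilon(n/z)$ pairs of a list and a piece. The labeling therefore takes $\tilde O_\varepsilon(Q)$ time.

Let $U=E_P\cup((E_T-i^*)\cap[m])$. This set has fewer than $5K$ elements and does not depend on $z$. By Lemma 4.2(1), it is spread with probability at least $0.99$.

**Lemma 5.4.** *If $a(i^*)>\eta$ and $U$ is spread, this labeling is successful with probability $\Omega(\lambda^{-2})$.*

*Proof.* We have $w(g^*)\le w(i^*)+z$, so $g^*$ is admissible by (4).

By Lemma 4.2(2), with probability at least $1/2$ over $p$, at most $\eta/4$ elements of $U$ are not isolated modulo $zp$. In that case, at least $\eta-\eta/4-z\ge\eta/4$ elements $x\in E_P\cap(E_T-i^*)$ are isolated in $U$ and lie in $[u^*..u^*+m')$.

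For each such $x$, the event $(u^*+J)\cap U=\{x\}$ has probability at least $\beta(1-\beta)^{5K}\ge e^{-5}/(2K)$. These events are disjoint, and each gives both $u^*$ and $g^*$ the key $x-u^*$. Thus $(u^*,g^*)$ collides with probability at least
$$\frac12\cdot\frac\eta4\cdot\frac{e^{-5}}{2K}=\frac{e^{-5}}{16\lambda^2}.$$

Let $I'\subseteq I$ consist of the shifts whose anchor is admissible. By (4), each $i\in I'$ has $w(i)\le4K+\eta+z\le5K$. The windows of $\min I'$ and $\max I'$ overlap, so they cover the windows of all shifts in $I'$. These windows therefore contain at most $10K$ exceptions altogether. A pair of exceptions is aligned by at most one shift, and so
$$\sum_{i\in I'}a(i)\le|E_P|\cdot10K\le20K^2.$$

A collision at $i=g-u$ requires $u+J$ to meet $E_P\cap(E_T-i)$, which has probability at most $\beta a(i)\le a(i)/K$. Hence the piece has at most $20K$ collisions in expectation. It fails to be cheap with probability at most $20/(C_3\lambda^2)$. For large $C_3$, this is less than half the collision probability above. ∎

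*Proof of Theorem 1.3.* A round outputs the candidates of the two extreme anchors and the minimizers of $\tilde w$. It also applies Lemma 5.1 to the labeling of Section 5.2 and to $\Theta(\lambda^2)$ independent labelings by exceptions.

We assumed that the shifts in $I$ are accurate. In the nearly periodic case, we also assumed correct guesses, the estimate (4), and that $U$ is spread. All these assumptions hold together with probability at least $3/4$. Given them, Lemmas 5.1–5.4 show that the round outputs a useful candidate with constant probability. So $O(\log n)$ rounds succeed with high probability.

The total time, including verification, is $\tilde O_\varepsilon(Q+Q^{1-\rho}W^\rho)$. It holds in the worst case if we abort whenever a random sample is unusually large. The input is read only at the masks, the random fragments, and the sampled text positions. These $\tilde O_\varepsilon(Q)$ locations depend only on the parameters and the random choices. ∎

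## 6 Time Lower Bound

In this section, we prove Theorem 1.5 and Corollary 1.8. An instance of *Max-CSP* consists of $N$ Boolean variables, $M$ constraints given as truth tables on at most $w$ variables each, and a target $\tau\in[1..M]$. The question is whether some assignment satisfies at least $\tau$ constraints.

**Proposition 6.1.** *Suppose that a tester as in Theorem 1.5 exists for some $\kappa$, $\mu$, and $\delta\in(0,1)$. Then Max-CSP can be solved with bounded error in time $2^{(1-\delta/2)N}\,\mathrm{poly}(N,M,2^w)$.*

We add $M+200$ constraints that always hold and raise the target accordingly. We may thus assume $M\ge200$ and $\tau-1\ge M/2$. Set
$$\nu=\frac{\kappa}{1-\mu+\kappa},\quad b=\Big\lceil\frac2\delta\Big\rceil,\quad B=2^{b+1},\quad t=\Big\lceil\frac{\nu N}b\Big\rceil,\quad L=B^t,\quad h=MB^w .$$
We assume $w\le t$, since otherwise exhaustive search takes $\mathrm{poly}(N,M,2^w)$ time.

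Arrange the first $bt$ variables into $t$ groups of $b$ variables, adding dummy variables if needed. An assignment is then a pair $(x,y)$. Here $x\in[2^b]^t$ gives the values of the groups, and $y$ assigns the at most $(1-\nu)N$ other variables. Let $\mathrm{sat}(x,y)$ be the number of satisfied constraints.

### 6.1 Encoding Assignments as Shifts

For integers $u,v\ge0$ with base-$B$ digits $u_j$ and $v_j$, define $x(u,v)\in[2^b]^t$ by
$$x(u,v)_j=\left\lfloor\frac{(v_j-u_j)\bmod B}{2}\right\rfloor\qquad\text{for }j\in[t].$$
For $x\in[2^b]^t$, let $s(x)=\sum_j2x_jB^j\in[L]$.

**Observation 6.2.** *We have $x(u,u+s(x))=x$ for every $u\ge0$.*

*Proof.* Let $v=u+s(x)$, and let $c_j\in\{0,1\}$ be the carry into digit $j$. Then $v_j-u_j\equiv2x_j+c_j\pmod B$, and $2x_j+c_j<B$. ∎

The next lemma places blocks so that unintended shifts align only a few of them.

**Lemma 6.3.** *In expected $\mathrm{poly}(h)$ time, we can find integers $0\le\sigma_0<\dots<\sigma_{2h-1}<32h$ such that every nonzero integer equals $\sigma_j-\sigma_{j'}$ for at most $h/2$ pairs $(j,j')$.*

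*Proof.* Choose $\sigma_j\in[16j..16j+16)$ independently and uniformly, and fix $d\in[1..32h)$. The possible values of $\sigma_j-d$ form an interval of length 16, which contains at most two earlier choices. So, conditioned on the earlier choices, $\sigma_j-d$ equals one of them with probability at most $1/8$.

The number of pairs with difference $d$ is thus dominated by a binomial variable with mean $h/4$. It exceeds $h/2$ with probability at most $e^{-h/12}$. Since $h\ge200$, a union bound over $d$ gives success with probability at least $1/2$. We check the outcome and repeat if necessary. ∎

The *weight* of a binary string is its number of ones. For binary strings $X$ and $Y$, extended by zeros in both directions, put $\mathrm{ov}(X,Y,s)=\sum_jX[j]\,Y[j+s]$.

**Lemma 6.4.** *There are binary strings $X$ and $Y^y$, for each $y$, of length $\ell=96hL$, with the following properties. Each of their symbols can be computed in $\mathrm{poly}(N,h)$ time.*

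1. *$X$ has weight $ML$, and each $Y^y$ has weight $2hL$. Prefixes of $Y^y$ and $Y^{y'}$ of equal length differ in weight by at most $2L$.*
2. *$\mathrm{ov}(X,Y^y,s(x))=L\cdot\mathrm{sat}(x,y)$ for every assignment $(x,y)$.*
3. *If no assignment satisfies $\tau$ constraints, then $\mathrm{ov}(X,Y^y,s)\le(\tau-1)L$ for all $y$ and all $s\in\mathbb Z$.*

*Proof.* For each constraint $c$, fix exactly $w$ groups that include all groups it depends on. Let $\pi_c(u)\in[B]^w$ list the digits of $u$ at these groups. Whether $(x(u,v),y)$ satisfies $c$ depends on $u$ only through $\pi_c(u)$. For each of the $h$ pairs $(c,\alpha)$ with $\alpha\in[B]^w$, we can therefore define two blocks:
$$\begin{aligned}X_{c,\alpha}[u]&=\mathbf 1[\pi_c(u)=\alpha]&&\text{for }u\in[L],\\ Y^y_{c,\alpha}[v]&=\mathbf 1[(x(u,v),y)\text{ satisfies }c\text{ when }\pi_c(u)=\alpha]&&\text{for }v\in[2L].\end{aligned}$$

Divide $[\ell]$ into $32h$ *slots* of length $3L$. For the $j$-th pair $(c,\alpha)$, write $X_{c,\alpha}$ at the start of slot $\sigma_{2j}$ of $X$, and write $Y^y_{c,\alpha}$ at the start of slot $\sigma_{2j}$ of $Y^y$. Also write the complement of $Y^y_{c,\alpha}$ at the start of slot $\sigma_{2j+1}$ of $Y^y$. All other symbols are zero.

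Each block of $X$ has weight $L/B^w$. In $Y^y$, a block and its complement have total weight $2L$, and a prefix cuts at most one such pair. This proves the first property.

Given $s$, let $d$ be the unique integer with $s-3Ld\in[-L..2L)$. Under the shift $s$, a block of $X$ in slot $\sigma$ can meet only the block of $Y^y$ in slot $\sigma+d$.

If $d\ne0$, then by Lemma 6.3 at most $h/2$ blocks of $X$ meet any block. The overlap is then at most $ML/2\le(\tau-1)L$. If $d=0$, summing over $c$ and $\alpha$ gives
$$\mathrm{ov}(X,Y^y,s)=\sum_{u\in[L]\,:\ u+s\in[2L]}\mathrm{sat}\big(x(u,u+s),\,y\big).$$
This sum has at most $L$ terms, which proves the third property. For $s=s(x)$, it has exactly $L$ terms, and Observation 6.2 gives the second property. ∎

### 6.2 The Hard Instance

*Proof of Proposition 6.1.* Set
$$k'=(M+2h-2\tau)L,\qquad k=k'+L,\qquad m=\max\big(3\ell,\lceil k^{\mu/\kappa}\rceil\big),\qquad r=\lceil k^{(1-\mu)/\kappa}\rceil .$$
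Then $hL\le k\le3hL<m$ and $\varepsilon=L/k\ge1/(3h)$.

As $k\ge L\ge2^{\nu N}$, we have $r\ge2^{(1-\nu)N}$. Let $y_j$ be given by the low-order bits of $j$, so that $y_0,\dots,y_{r-1}$ include every possible $y$. Define
$$P=0^\ell\,X\,0^{m-2\ell},\qquad T=\big(0^\ell\,Y^{y_0}\,0^{m-2\ell}\big)\cdots\big(0^\ell\,Y^{y_r}\,0^{m-2\ell}\big).$$

Consider a shift $i$ that makes the copy of $X$ intersect the copy of some $Y^{y_j}$. The window then contains all of this copy, and it contains no part of another, since the copies start $m$ positions apart. Hence
$$H(i)=ML+2hL-2\,\mathrm{ov}(X,Y^{y_j},i-jm).$$

Under any other shift, no ones are aligned. The window contains a suffix of one copy and the complementary prefix of the next, one of which may be empty. By Lemma 6.4(1), we get $H(i)\ge ML+2hL-2L>k$.

It follows from Lemma 6.4 that $H(jm+s(x))\le k'$ if $j<r$ and $\mathrm{sat}(x,y_j)\ge\tau$. If no assignment satisfies $\tau$ constraints, then every shift has $H(i)>k$. The tester therefore decides the Max-CSP instance.

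It remains to check the parameters. We have $m=\Theta(k^{\mu/\kappa})$ and $n=(r+1)m=\Theta(k^{1/\kappa})$. So $n\ge2m$, $m=\Theta(n^\mu)$, and $k=\Theta(n^\kappa)$, with constants depending only on $\kappa$ and $\mu$. Moreover,
$$W=(r+1)k=O(k^{1/\nu})\le2^{(1+1/b)N}\,\mathrm{poly}(h).$$
We simulate the tester and compute each requested symbol on demand. Since $(1+1/b)(1-\delta)\le1-\delta/2$ and $h=\mathrm{poly}(M,2^w)$, the time bound follows. ∎

*Proof of Theorem 1.5.* We may assume $\delta<1$. We show that the algorithm of Proposition 6.1 refutes all three statements of Hypothesis 1.4. For Max-3-SAT, take $w=3$ and try all targets.

To detect an $r$-clique, describe each of its vertices by $\lceil\log V\rceil$ variables. Use $\binom r3$ constraints with $w=3\lceil\log V\rceil$, each requiring a triple to be an edge. The time is $O(V^{(1-\delta/2)r+C})$ for a constant $C$ independent of $r$. This refutes the third statement for large $r$.

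For a CNF formula with $M$ clauses, we use Schuler's width reduction [Sch05] with $w=\lceil4\delta^{-1}\log(M+1)\rceil$. While some clause has more than $w$ literals, we branch: either shorten it to its first $w$ literals, or set all of these literals to false. Each path has at most $M$ steps of the first kind and at most $N/w$ of the second. The number of leaves is thus at most
$$\binom{M+\lfloor N/w\rfloor}{\lfloor N/w\rfloor}\le(M+1)^{N/w}\le2^{\delta N/4}.$$
We solve each leaf by Proposition 6.1, with $O(N)$ repetitions to reduce the error. As $2^w=\mathrm{poly}(M)$, the total time is $2^{(1-\delta/4)N}\mathrm{poly}(N,M)$. ∎

*Proof of Corollary 1.8.* The reductions from CNF-SAT and hyperclique detection use $\tau=M$. Apply Lemma 6.4 with $\nu=1$, so that there is a single string $Y$. Let the pattern be $X$ with its zeros replaced by wildcards, and let the text be $Y0^\ell$.

The shift $s$ has $ML-\mathrm{ov}(X,Y,s)$ mismatches. Hence a satisfiable instance gives an exact occurrence, and otherwise every shift has more than $k=L-1$ mismatches. Here $m/k=O(h)$ and $n\le2^{(1+1/b)N}\mathrm{poly}(h)$, so the preceding calculations apply. ∎

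## 7 Equivalence with Cosine Sum Maximization

In this section, we prove Theorem 1.7. Write $e(x)=\exp(2\pi\mathrm ix)$. For $f\colon\mathbb Z_L\to\mathbb C$, let $\hat f(\xi)=\mathbf E_j[f(j)\,e(-\xi j/L)]$. We use two more known results.

**Theorem 7.1 ([AGS03]).** *Given $\ell\ge1$ and query access to $f\colon\mathbb Z_L\to[-1,1]$, in $\mathrm{poly}(\ell\log L)$ time one can find, with high probability, a set of $O(\ell^2)$ frequencies containing every $\xi$ with $|\hat f(\xi)|\ge1/\ell$.*

**Theorem 7.2 ([Cop82]).** *If $D\le a^{0.17}$, an $a\times D$ matrix and a $D\times a$ matrix can be multiplied with $\tilde O(a^2)$ arithmetic operations.*

**Lemma 7.3.** *Statement (b) implies statement (a).*

*Proof.* It suffices to achieve error $O(\gamma n)$. Let $L\in[n..4n)$ be a power of four. Define $f,g\colon\mathbb Z_L\to\{-1,0,1\}$ by $f(j)=(-1)^{P[j]}$ for $j\in[m]$ and $g(j)=(-1)^{T[j]}$ for $j\in[n]$, with zeros elsewhere. Their correlation
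$$c(s)=\mathbf E_j\big[\overline{f(j)}\,g(j+s)\big]=\sum_\xi\overline{\hat f(\xi)}\,\hat g(\xi)\,e(\xi s/L)$$
equals $(m-2H(s))/L$ at every shift $s$. We need its maximum over $[0..n-m]$, up to error $O(\gamma)$.

Let $\ell=2^N=\Theta(L^\zeta)$ for a sufficiently small constant $\zeta>0$. We assume $\gamma\ge1/\ell$, since otherwise exact computation takes $\mathrm{poly}(1/\gamma)$ time. All numbers below are stored with $O(\log L)$ bits, and all estimates hold with high probability.

*Decomposition.* Apply Theorem 7.1 to $f$, obtaining a set $S$. For $\xi\in S$, compute $a_\xi$ with $|a_\xi-\hat f(\xi)|\le1/\ell$ by sampling. Parseval's identity gives $\sum|a_\xi|^2=O(1)$, and hence $\sum|a_\xi|=O(\ell)$.

Put $f_1(j)=\sum_{\xi\in S}a_\xi e(\xi j/L)$ and $f_2=f-f_1$, and let $c=c_1+c_2$ be the corresponding decomposition. Then $|f_2|=O(\ell)$ everywhere, and all Fourier coefficients of $f_2$ have absolute value at most $1/\ell$. Thus
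$$\sum_s|c_2(s)|^2=L\sum_\xi|\hat f_2(\xi)|^2\,|\hat g(\xi)|^2\le L/\ell^2.\tag{5}$$

*The large coefficients.* The coefficients of $c_1$ are $\overline{a_\xi}\,\hat g(\xi)$ for $\xi\in S$. By the Cauchy–Schwarz inequality, their absolute values sum to $O(1)$. We replace each $\hat g(\xi)$ by a sampled estimate with error at most $1/\ell^2$, which changes $c_1$ by $O(\gamma)$ at every point.

Let $A=O(1)$ be the sum of the absolute values of the resulting coefficients. Draw $R=\Theta(\gamma^{-2}\log L)$ terms independently, with probabilities proportional to these absolute values. Let $\xi_j$ be their frequencies and $2\pi\theta_j$ the arguments of their coefficients. By Hoeffding's inequality,
$$\tilde c_1(s)=\frac AR\sum_{j=1}^R\cos2\pi(\xi_js/L+\theta_j)$$
is within $O(\gamma)$ of $\mathrm{Re}\,c_1(s)$ for every $s$. If $A=0$, we take $\tilde c_1=0$.

*The remainder.* Write $s=x+y$, where $x$ is a multiple of $\sqrt L$ and $y\in[\sqrt L]$. Then
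$$\mathrm{Re}\,c_2(x+y)=\mathbf E_j\big[g(j+x)\cdot\mathrm{Re}\,f_2(j-y)\big].$$
Replace this expectation by an average over $D=\Theta(\ell^4\log L)$ random values of $j$, shared by all $s$. In $\sqrt L\cdot\mathrm{poly}(\ell\log L)$ time, we obtain a $\sqrt L\times D$ matrix $U$ and a $D\times\sqrt L$ matrix $V$ such that the entries of $UV$ approximate the values $\mathrm{Re}\,c_2(s)$ within $1/\ell$. By (5), their squares sum to at most $4L/\ell^2$.

Partition $[L]$ into consecutive intervals of length $\ell$. Each interval corresponds to $\ell$ consecutive entries in a row of $UV$, and its *energy* is the sum of their squares. Multiply each group of $\ell$ columns of $V$ by a random $\ell\times O(\log L)$ sign matrix, and multiply $U$ by the result. By the Johnson–Lindenstrauss lemma, this gives all energies within a factor of two.

The product splits into $O(\ell\log L)$ products with outer dimensions $\sqrt L/\ell$ and inner dimension $D$. For small $\zeta$, Theorem 7.2 computes them in $\tilde O(L/\ell)$ total time.

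Call an interval *heavy* if its estimated energy exceeds $\gamma^2$. There are $O(L/(\ell\gamma)^2)$ heavy intervals. On all other intervals, $|c-\tilde c_1|=O(\gamma)$.

*Maximization.* Consider the shifts that lie in a heavy interval or in the interval containing $n-m$. For each of them, estimate $c(s)$ directly from $O(\gamma^{-2}\log L)$ samples.

On every other interval inside $[0..n-m]$, maximizing $\tilde c_1$ is an instance of Problem 1.6, once the left endpoint is absorbed into the phases. We solve it with error $O(A/R)=O(\gamma)$, taking the median of $O(\log L)$ runs. The largest value found is the answer.

If $\delta$ is the constant in (b), the total time is
$$\mathrm{poly}(\gamma^{-1}\log L)\cdot\big(L/\ell+L/\ell^{\delta}\big)+\sqrt L\cdot\mathrm{poly}(\ell\log L)=\mathrm{poly}(1/\gamma)\cdot n^{1-\Omega(1)}.\qquad∎$$

**Lemma 7.4.** *Statement (a) implies statement (b).*

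*Proof.* Let $\ell=2^N$ and $q=CR$ for a large constant $C$. We use the alphabet $\{-1,1\}$. For $b\in[q]$, let $\chi_b(t)=1$ if $t\ge2b/q-1$, and $\chi_b(t)=-1$ otherwise. For $t\in[-1,1]$, the average of $\chi_b(t)$ over $b$ is $t\pm O(1/q)$.

For each index $j$, each $a\in\{0,1\}$, and each $b,b'\in[q]$, create a pattern block and a text block of length $q\ell$. Their symbols at position $u$ are, respectively,
$$\chi_b\big(\cos2\pi(\alpha_ju+a/4)\big)\qquad\text{and}\qquad\chi_{b'}\big(\cos2\pi(\alpha_ju+\theta_j+a/4)\big),$$
with the cosines evaluated to precision $1/q$. Concatenate the blocks in the same order in both strings, and append $\ell-1$ arbitrary symbols to the text. The shifts are then exactly the elements of $[\ell]$.

Under any shift $x$, all but a $1/q$ fraction of each pattern block faces its own text block. Average first over $b$ and $b'$, and then over $a$, using $\cos s\cos t+\sin s\sin t=\cos(s-t)$. This gives
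$$1-\frac{2H(x)}m=\frac1{2R}\sum_j\cos2\pi(\alpha_jx+\theta_j)\pm O(1/q).$$
For large $C$, applying (a) with $\gamma=1/q$ therefore solves Problem 1.6. We have $n=O(R^4\ell)$, and each symbol is computable in $\mathrm{poly}(N,R)$ time. Factors polynomial in $N$ are absorbed by decreasing $\delta$. ∎

*Proof of Theorem 1.7.* Lemmas 7.3 and 7.4 give the equivalence. Statement (a) with $\gamma=(k-k')/(3n)$ solves Problem 1.1. So Theorem 1.5 with $\kappa=\mu=1$ shows that (a) fails under Hypothesis 1.4.

It remains to reduce Problem 1.6 to circuit satisfiability. Write $x=\sum_tx_t2^t$ in binary, and let $q=1000NR$. Round each $2^t\alpha_j\bmod1$ to a multiple $w_{j,t}/q$ of $1/q$. Then round the resulting value of each cosine to a multiple of $1/(10R)$. The total error is less than $1/2$.

After scaling by $10R$, the $j$-th term is an integer-valued function $G_j$ of the integer $\sum_tw_{j,t}x_t\in[0..Nq]$. By telescoping, this term equals
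$$G_j(0)+\sum_{v=1}^{Nq}\big(G_j(v)-G_j(v-1)\big)\cdot\mathbf 1\Big[\sum_tw_{j,t}x_t\ge v\Big].$$
Comparing the sum of all terms with a given integer is thus done by a depth-two threshold circuit whose size and weights are $\mathrm{poly}(N,R)$. Binary search with the assumed satisfiability algorithm proves (b). ∎
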